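\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\allowdisplaybreaks
\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Dom}{\operatorname{Dom}}

\begin{document}
\title[Matricial R-transform for mixed independences]
{Matricial R-transform for mixed independences}
\author{Claude}
\date{Autonomous unpublished manuscript}

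\begin{abstract}
We extend Lenczewski's linearization formula for the matricial R-transform
from strongly matricially free arrays to a class of products which also contains
weakly matricially free arrays and tree, tensor, graph and bigraph independence.
The variables may have arbitrary distributions on the real line.
The transform is still a combination of Voiculescu's R-transforms with internal units as
coefficients, but the pole $1/z$ has to be multiplied by a counting operator, which is
the identity exactly for trees. We determine all arguments, and all branches of the R-transforms,
for which the formula holds together with its restrictions. For variables with a given
bound on the norm we find the optimal disc. For trees we also show that the transform with
an operator argument inverts a Cauchy transform on the whole upper half-plane, which gives uniqueness.
\end{abstract}

\maketitle

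\section{Introduction}
The subject of this paper is the linearization of sums of independent noncommutative random variables.
If $A$ is a sum of free variables $a_j$ with R-transforms $R_j$, then the addition theorem
of Voiculescu [21], extended to arbitrary distributions by Bercovici and Voiculescu [2], says that the
Cauchy transform of $A$ satisfies
\begin{equation}\tag{1.1}
G_A\Big(\frac1z+\sum_j R_j(z)\Big)=z .
\end{equation}

This equation fails for the other natural notions of independence. Lenczewski [15] found that it can be
restored for strongly matricially free arrays [14], which include free, boolean and monotone variables.
Each variable $a_j$ of such an array, where $j$ is now a pair of indices, comes with a projection $1_j$ called its internal unit.
The {\it matricial R-transform} of the sum is
\begin{equation}\tag{1.2}
\cR_A(z)=\sum_j R_j(z)1_j ,
\end{equation}
and the main theorem of [15] states that
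\begin{equation}\tag{1.3}
\cG_A\Big(\frac1z+\cR_A(z)\Big)=z,\qquad{\rm where}\quad \cG_A(b)=\varphi((b-A)^{-1}).
\end{equation}
It is proved there for bounded $2\times2$ arrays and sufficiently small $|z|$, and the extension to
finite arrays is announced. The addition of weakly matricially free variables is postponed, and
an extension towards classical independence is mentioned as a possibility.

Much larger classes of independences are now available. Jekel and Liu [10] attached one to each rooted tree of words.
Davis, Jekel and Wang [6] defined the corresponding convolutions of arbitrary probability measures by
fixed point equations, from which a version of (1.3) for trees and small $|z|$ can be deduced.
Trees do not cover tensor independence. It is mixed with freeness in graph independence [16, 20],
with boolean and monotone independence in [1], and with all of them in the bigraph independence of Gilliers and Jekel [8].
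These mixtures are described by moment formulas, and it is pointed out in [8] that an analytic theory of the
convolution remains to be developed. We know of no analog of (1.3) for them.

We treat all these cases at once. The product is specified by a rooted graph $\cS$, called a {\it pattern},
whose vertices are finite sets of colored sites. Let $D(v)$ be the number of edges which lead from a vertex $v$ towards the root,
and let $D=1$ at the root. Our main result, Theorem 5.1, is the formula
\begin{equation}\tag{1.4}
\cG_A\Big(\frac Dz+\sum_jR_j(z)1_j\Big)=z .
\end{equation}
We have $D=1$ exactly when $\cS$ is a tree, and for every other pattern (1.3) is false.
The distributions $\mu_j$ of the variables need not have any moments.
In particular, the R-transform linearizes even sums of classically independent variables, in which case
$D$ is the degree in the Hoeffding decomposition, modified on the constants.

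Neither $|z|$ has to be small, nor do we have to choose the usual branches of the R-transforms. Put
\begin{equation}\tag{1.5}
t_j=\int\frac{d\mu_j(s)}{|1+zR_j(z)-zs|^2}-1,\qquad
Z(z)=\sum_{v\in\cS}\prod_{e\in v}t_{c(e)},
\end{equation}
where $c(e)$ is the color of the site $e$. We prove that (1.4) holds for $\cS$ and its subpatterns
{\it if and only if} $Z(z)<\infty$. This is the case whenever $\im z<0$ and the argument of $\cG_A$ lies in the operator upper half-plane.
For arrays, the condition says that an explicit matrix has spectral radius less than one. For graph independence,
it defines Shearer's region from the Lov\'asz local lemma.
If the variables have norm at most $r$, then (1.4) holds for
\begin{equation}\tag{1.6}
0<|z|<\frac{\sqrt\gamma}{(1+\gamma)\,r},
\end{equation}
where $\gamma\geq1$ is the growth rate of the pattern, and this radius is optimal for each pattern.
The exact domain and the optimal radius improve the theorem of [15] already for $2\times 2$ arrays.

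The function (1.2) of a scalar argument does not determine the distribution of $A$, even for $2\times2$ arrays.
For trees we remove this defect by letting $z$ vary from vertex to vertex. The resulting transform inverts an operator-valued
Cauchy transform on the whole upper half-plane. It determines the distribution, and it is unique without any assumption on its form.

Let us state the limits of these results. If $\cS$ is not a tree, the argument of $\cG_A$ in (1.4) is not a scalar,
and we do not obtain a formula for the scalar Cauchy transform of $A$. For such patterns we do not
know whether the sum of unbounded variables is always essentially self-adjoint, so we prove (1.4) for each of its self-adjoint
extensions. Finally, away from zero and from the half-plane, $\cG_A(b)$ has to be defined by solving $(b-A)\eta=\Omega$, where $\Omega$ is the vacuum vector.
We show by examples that neither this convention nor the passage to subpatterns can be dispensed with.

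The method develops the Fock space argument of Haagerup [9], which is also the basis of [15].
We use no Toeplitz model. Instead, we regard $R_j(z)$ as an eigenvalue of a rank one perturbation of the variable itself,
and we observe that these perturbations have a common eigenvector in the product space.
Square summability of such vectors was used to compute spectra of free sums by Lehner [12].
The realization of noncommutative products inside tensor products by means of projections goes back to Lenczewski (see [13]),
and Shearer's region appears in the work of Charlesworth and Jekel [5] on meets of graph independent projections.

Patterns are introduced in Section 2. Section 3 deals with a single variable and Section 4 with the operator $A$.
The linearization formula is proved in Section 5, its domain is studied in Section 6, and uniqueness is the subject of Section 7.

\section{Patterns}
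Let $J$ be a finite set of $d$ {\it colors} and let $E$ be a countable set of {\it sites}, each site $e$ having a color $c(e)\in J$.
Objects indexed by colors will also be indexed by sites, so that $\cH_e$ means $\cH_{c(e)}$.
Inner products are linear in the first variable.

\begin{Definition}
{\rm A {\it pattern} is a graph $\cS$, whose vertices are distinct finite subsets of $E$, with the following properties:
\begin{enumerate}
\item[(a)] $\emptyset$ is a vertex, and each edge has the form $(v,w)$, where $w=v\cup\{e\}$ and $e\notin v$;
we call $v$ its {\it lower end}, $w$ its {\it upper end}, $e$ its site and $c(e)$ its color,
\item[(b)] each nonempty vertex is the upper end of some edge,
\item[(c)] edges with a common end have different colors.
\end{enumerate}
We put $D(\emptyset)=1$, and for $v\neq\emptyset$ we denote by $D(v)$ the number of edges with upper end $v$.}
\end{Definition}

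Each vertex is reached from $\emptyset$ by an ascending path, so there are at most $d^n$ vertices of cardinality $n$.
We have $1\leq D\leq d$, and $\cS$ is a tree if and only if $D=1$.

A {\it subpattern rooted at} $v$ is a subgraph containing $v$ in which every other vertex is the upper end of one of its edges.
We regard it as a pattern by removing the set $v$ from all its vertices. The union of all ascending paths from $v$
is a subpattern, called the {\it branch} $\cS^v$. Objects associated with this branch will carry the superscript $v$.

For $j\in J$, let $\cH_j$ be a Hilbert space with a unit vector $\Omega_j$, and let $Q_j$ be the projection onto
$\cH_j^\circ=\cH_j\ominus\mathbb C\Omega_j$.

\begin{Definition}
{\rm The {\it product space} of a pattern is
\begin{equation}\tag{2.1}
\cN=\bigoplus_{v\in\cS}\cN_v,\qquad \cN_v=\bigotimes_{e\in v}\cH_e^\circ,\qquad\cN_\emptyset=\mathbb C\Omega ,
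\end{equation}
with the state $\varphi$ given by $\Omega$. If $\varepsilon=(v,w)$ is an edge with site $e$, then
$\cN_v\oplus\cN_w=\cH_e\otimes\cN_v$. For an operator $y$ on $\cH_e$, let $y^\varepsilon$ be equal to $y\otimes1$ on this
subspace and to zero on its complement. For an operator $y$ on $\cH_j$ we put
\begin{equation}\tag{2.2}
\pi_j(y)=\sum_{\varepsilon\;{\rm of\;color}\;j}y^\varepsilon ,
\end{equation}
which is an orthogonal sum by (c). The projections $1_j=\pi_j(1)$ are the {\it internal units}.}
\end{Definition}

The commutative algebra $\cI=\ell^\infty(\cS)$ acts on $\cN$ by multiplication. It contains the internal units, the
projection $P$ onto $\mathbb C\Omega$, and the operator
\begin{equation}\tag{2.3}
D=P+\sum_j\pi_j(Q_j).
\end{equation}

\begin{Example}
{\rm Let $\Gamma$ be a simple graph on $J$, and let $W$ be the group generated by involutions $s_j$, $j\in J$, subject to
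$s_is_j=s_js_i$ for adjacent $i,j$. Let $S$ be a nonempty subset of $W$ which is stable under deleting the leftmost letter of a reduced word.
Take the conjugates of $s_j$ as the sites of color $j$. This is consistent, since different generators have different images
in the abelianization of $W$. To a reduced word $s_{j_m}\cdots s_{j_1}$ assign the set of $m$ distinct sites
$$
s_{j_1}\cdots s_{j_{k-1}}s_{j_k}s_{j_{k-1}}\cdots s_{j_1},\qquad 1\leq k\leq m.
$$
This is the inversion set, which depends only on the element of $W$ and determines it [3, Sections 1.4 and 3.1].
We obtain a pattern by joining $\sigma$ to $s_j\sigma$ whenever both lie in $S$. The following products are of this form.
\begin{enumerate}
\item If $\Gamma$ has no edges, we get the tree products of [10].
\item Let $\Gamma$ have no edges and let $J\subset\{1,\ldots,n\}^2$. Let $S$ consist of the empty word and of the words
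$(i_1,i_2)(i_2,i_3)\cdots(i_m,i_m)$ with distinct neighboring letters. This gives the (weakly) matricially free product of [14].
The further restriction $i_1\neq i_2\neq\ldots\neq i_m$ gives the strongly matricially free product.
\item If $S=W$, we get the graph product [16, 20], and $1_j=1$ for all $j$. For the complete graph it is the tensor product.
\item Let $\mathcal E$ be a reflexive relation on $J$ which contains all pairs adjacent in $\Gamma$. Let $S$ consist of the reduced words
$s_{j_m}\cdots s_{j_1}$ such that $(j_k,j_l)\in\mathcal E$ whenever $k<l$. This is the model of bigraph independence [8], which includes that of [1].
\end{enumerate}}
\end{Example}

\section{Eigenvectors}
In this section $x$ is a self-adjoint or a bounded operator on a Hilbert space $\cH$ with a unit vector $\Omega$. We denote by $Q$
the projection onto $\cH^\circ=\cH\ominus\mathbb C\Omega$, and we put $G(\omega)=\langle(\omega-x)^{-1}\Omega,\Omega\rangle$.
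Since $G$ need not be injective, we treat the R-transform as a multivalued function.

\begin{Definition}
{\rm A number $\lambda$ is a {\it value of the R-transform} of $x$ at $z\neq0$ if $\omega=1/z+\lambda$ lies in the resolvent set of $x$
and $G(\omega)=z$. In this case the vectors
$$
\xi=z^{-1}(\omega-x)^{-1}\Omega,\qquad\tilde\xi=\bar z^{-1}(\bar\omega-x^*)^{-1}\Omega
$$
have the form $\Omega+\xi^\circ$ and $\Omega+\tilde\xi^\circ$, where $\xi^\circ,\tilde\xi^\circ\in\cH^\circ$.
The {\it weight} of the value is $t=\max\{\|\xi^\circ\|^2,\|\tilde\xi^\circ\|^2\}$.}
\end{Definition}

Note that $\bar\lambda$ is then a value for $x^*$ at $\bar z$, with $\xi$ and $\tilde\xi$ interchanged. We call it the {\it conjugate} value.
If $x$ is self-adjoint, then $\|\xi^\circ\|=\|\tilde\xi^\circ\|$ and $t$ is given by (1.5). It vanishes only if the distribution of $x$ is a point mass.
With a value $\lambda$ we associate the operators
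\begin{gather*}
h=Q/z+\lambda-x,\qquad g=(\omega-x)^{-1}-z\langle\,\cdot\,,\tilde\xi\rangle\xi,\\
\ell=\langle\,\cdot\,,\Omega\rangle\xi^\circ,\qquad\tilde\ell=\langle\,\cdot\,,\Omega\rangle\tilde\xi^\circ .
\end{gather*}

\begin{Lemma}
We have $g=QgQ$, the range of $g$ lies in $\Dom x$, and
\begin{equation}\tag{3.1}
h\xi=0,\qquad h^*\tilde\xi=0,\qquad hg=Q-\tilde\ell^*,\qquad h^*g^*=Q-\ell^* .
\end{equation}
At most one value at a given point has weight less than one. If $x$ is self-adjoint and $\im z<0$, then
\begin{equation}\tag{3.2}
\frac{t}{1+t}=-\frac{\im\lambda}{\im(1/z)} .
\end{equation}
\end{Lemma}
{\it Proof.}
Since $h=(\omega-x)-(1-Q)/z$, we have $h\xi=0$. The definitions of $\xi$ and $\tilde\xi$ give $g\Omega=g^*\Omega=0$, so $g=QgQ$, and
the statement on the range is clear. Hence
$$
hgf=(\omega-x)gf=f-\langle f,\tilde\xi\rangle\Omega=(Q-\tilde\ell^*)f .
$$
The other two identities are the same ones for the conjugate value.
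If $\lambda'\neq\lambda$ is another value at $z$, then $(\lambda-\lambda')\langle\xi,\tilde\xi'\rangle=\langle(h-h')\xi,\tilde\xi'\rangle=0$.
Thus $\langle\xi^\circ,\tilde\xi'^{\circ}\rangle=-1$, which implies $tt'\geq1$.
Finally, (3.2) is the imaginary part of $\langle h\xi,\xi\rangle=0$.
\hfill$\blacksquare$\\

For self-adjoint $x$ we shall use the following result of [2, Section 5]. For every $\alpha>0$ there is $\beta>0$ such that the R-transform
has an analytic branch $R$ on the truncated cone
\begin{equation}\tag{3.3}
\{z:\ |\re z|<-\alpha\im z,\ |z|<\beta\},
\end{equation}
and $zR(z)\to0$ as $z\to0$ in this cone. By (3.2), the weight of $R(z)$ tends to zero as well.
For bounded $x$ we need a sharp estimate of the weight. The first half of the next proof is standard perturbation theory [11].

\begin{Lemma}
If $\|x\|\leq r$, then Voiculescu's series $R(z)$ converges for $|z|<1/(2r)$. For $z\neq0$ in this disc it is a value of the R-transform, and its weight satisfies
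\begin{equation}\tag{3.4}
t<1,\qquad\frac{\sqrt t}{1+t}\leq r|z| .
\end{equation}
\end{Lemma}
{\it Proof.}
On the circle $|\nu|=1/2$ we have $\|(\nu-Q)^{-1}\|\leq2$. Therefore, for $r|z|<1/2$, this circle does not meet the spectrum of $Q-zx$.
The corresponding Riesz projection is analytic in $z$ and has rank one, as it does at $z=0$. So $Q-zx$ has a simple eigenvalue $\nu(z)$
inside the circle, which is analytic in $z$ and vanishes at zero. Put $R(z)=-\nu(z)/z$. Then $\omega=(1-\nu(z))/z$ satisfies $|\omega|>r$,
and an eigenvector $\eta$ satisfies $(\omega-x)\eta=z^{-1}\langle\eta,\Omega\rangle\Omega$. It follows that $\langle\eta,\Omega\rangle\neq0$
and $G(\omega)=z$. In particular, $R$ agrees with Voiculescu's series.

Let $s=\|\xi^\circ\|$. The equation $h\xi=0$ gives $R(z)=\langle x\xi,\Omega\rangle$ and
$$
\xi^\circ=z\big(x\xi-\langle x\xi,\Omega\rangle\xi\big).
$$
For any vector $f$ we have
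$$
\|f-\langle f,\Omega\rangle\xi\|\leq\|Qf\|+s|\langle f,\Omega\rangle|\leq\sqrt{1+s^2}\,\|f\|.
$$
Taking $f=x\xi$ we obtain $s\leq r|z|(1+s^2)$, which excludes $s=1$. Since $\xi=(1-\nu(z)-zx)^{-1}\Omega$ is continuous on the whole disc and equals $\Omega$ at zero,
we have $s<1$. The same argument applies to $\tilde\xi$.
\hfill$\blacksquare$

\begin{Example}
{\rm By a {\it Bernoulli variable} we mean the operator on $\mathbb C^2$ which interchanges $\Omega$ and a unit vector $\Omega'\perp\Omega$.
Its values are the roots of $z\lambda^2+\lambda-z=0$, and $\xi^\circ=\lambda\Omega'$. Voiculescu's branch is $R(z)=(\sqrt{1+4z^2}-1)/(2z)$. At the point
\begin{equation}\tag{3.5}
z=-\frac{is}{1+s^2},\qquad0<s<1,
\end{equation}
the values are $R(z)=-is$ and $-i/s$, with weights $s^2$ and $s^{-2}$. Thus (3.4) is sharp.}
\end{Example}

\section{Sums}
From now on we fix operators $x_j$ on $\cH_j$ which are either all self-adjoint, with arbitrary distributions $\mu_j$ in the states given by $\Omega_j$,
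or all bounded. We put
\begin{equation}\tag{4.1}
a_j=\pi_j(x_j),\qquad A_0=\sum_ja_j\quad{\rm on}\quad\cD=\bigcap_j\Dom a_j .
\end{equation}
In the bounded case we write $A=A_0$. In the self-adjoint case $A$ will denote any self-adjoint extension of $A_0$.

\begin{Proposition}
If the $x_j$ are self-adjoint, then $\cD$ is dense and $A_0$ has a self-adjoint extension.
\end{Proposition}
{\it Proof.}
Let $\xi_j$ be the vectors associated with the branches on (3.3) at $z=-i/y$, and let $t=\max_jt_j$. Then $t\to0$ as $y\to\infty$.
The bounded map $f\mapsto f-\langle f,\Omega_j\rangle\xi_j$ onto $\cH_j^\circ$ preserves $\Dom x_j$, so $\cH_j^\circ\cap\Dom x_j$ is dense in $\cH_j^\circ$.
It is therefore enough to approximate vectors $f=\bigotimes_{e\in u}f_e\in\cN_u$, where $u$ is a vertex and the $f_e\in\cH_e^\circ\cap\Dom x_e$ are unit vectors. Put
$$
\eta_v=f\otimes\bigotimes_{e\in v\setminus u}\xi_e^\circ\quad{\rm if}\;\;v\supset u,
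$$
and $\eta_v=0$ otherwise. Then $\|\eta-f\|^2\leq\sum_{n>|u|}d^nt^{n-|u|}$, which tends to zero as $y\to\infty$.
If $(v,w)$ is an edge with site $e$, then $\eta_v\oplus\eta_w$ is a simple tensor in $\cH_e\otimes\cN_v$, whose first factor can be taken to be
$\xi_e$ if $e\notin u$ and $f_e$ if $e\in u$. Only finitely many different first factors occur, and each lies in the domain of its variable. Hence $\eta\in\cD$.

By the spectral theorem, $\cH_j$ has a conjugation which fixes $\Omega_j$ and commutes with $x_j$. Tensor products of these give a conjugation
of $\cN$ which commutes with all $a_j$, and thus with the symmetric operator $A_0$. By von Neumann's theorem [17, Theorem X.3], such an operator has a self-adjoint extension.
\hfill$\blacksquare$\\

It costs nothing to let the argument of the R-transform depend on the site, and we shall need this in Section 7.

\begin{Definition}
{\rm A {\it datum} $\bz$ consists of a number $z_0\neq0$ and, for each site $e$, of a value $\lambda_e$ of the R-transform of $x_e$ at a point $z_e\neq 0$,
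such that $\sup_e(|z_e|^{-1}+|\lambda_e|)<\infty$. We use the notation of Section 3 with the index $e$ and define
\begin{equation}\tag{4.2}
C(\bz)=\frac P{z_0}+\sum_\varepsilon\Big(\frac{Q_e}{z_e}+\lambda_e\Big)^{\varepsilon}\in\cI,\qquad
Z(\bz)=\sum_{v\in\cS}\prod_{e\in v}t_e ,
\end{equation}
where in the first sum $e$ is the site of the edge $\varepsilon$. The product $\prod_{e\in v}t_e$ is the {\it weight} of $v$.
The datum is {\it constant} if all $z_e$ and $z_0$ are equal to one number $z$ and $\lambda_e$ depends only on the color.
We then denote the chosen values by $R_j(z)$ and write $C(z)$, $Z(z)$.}
\end{Definition}

For a constant datum, (2.3) gives
\begin{equation}\tag{4.3}
C(z)=\frac Dz+\cR_A(z),\qquad\cR_A(z)=\sum_jR_j(z)1_j .
\end{equation}
For any datum, we have on $\cD$
\begin{equation}\tag{4.4}
C(\bz)-A=\frac P{z_0}+H,\qquad{\rm where}\quad H=\sum_\varepsilon h_e^{\,\varepsilon}.
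\end{equation}
The conjugate values, together with $\bar z_0$, form a datum for the variables $x_j^*$, with the same weights and with the operator $C(\bz)^*$.

\begin{Lemma}
If $Z(\bz)<\infty$, then the vectors $\rho$ and $\tilde\rho$ with components
$$
\rho_v=\bigotimes_{e\in v}\xi_e^\circ,\qquad\tilde\rho_v=\bigotimes_{e\in v}\tilde\xi_e^\circ,\qquad\rho_\emptyset=\tilde\rho_\emptyset=\Omega
$$
belong to $\cD$ and satisfy
\begin{equation}\tag{4.5}
(C(\bz)-A)\rho=\Omega/z_0,\qquad(C(\bz)-A)^*\tilde\rho=\Omega/\bar z_0 .
\end{equation}
\end{Lemma}
{\it Proof.}
We have $\|\rho\|^2\leq Z(\bz)$. If $\varepsilon=(v,w)$ is an edge with site $e$, then $\rho_v\oplus\rho_w=\xi_e\otimes\rho_v$.
By (3.1), $h_e^{\,\varepsilon}\rho=0$, that is, $x_e^\varepsilon\rho=(Q_e/z_e+\lambda_e)^\varepsilon\rho$. The operators on the right are uniformly bounded, and edges of one color
correspond to orthogonal subspaces. Hence $\rho\in\Dom a_j$ for every $j$ and $H\rho=0$. The first equation now follows from (4.4), and the second one is the first for the conjugate datum.
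\hfill$\blacksquare$\\

For trees we can write down the whole inverse. Let $Z^v(z)$ be the sum in (4.2) for the branch $\cS^v$.

\begin{Proposition}
Let $\cS$ be a tree. If the $x_j$ are self-adjoint, then so is $A_0$. If a constant datum satisfies $\sup_vZ^v(z)<\infty$, then $C(z)-A$ has the bounded inverse
\begin{equation}\tag{4.6}
(C(z)-A)^{-1}=(1-T)^{-1}B(1-\tilde T^*)^{-1},
\end{equation}
where $T=\sum_j\pi_j(\ell_j)$, $\tilde T=\sum_j\pi_j(\tilde\ell_j)$ and $B=zP+\sum_j\pi_j(g_j)$.
\end{Proposition}
{\it Proof.}
Let $L=\sup_vZ^v(z)<\infty$, and let $Z_n^v$ be the contribution to $Z^v(z)$ of the vertices at distance $n$ from $v$. Since $\cS$ is a tree,
the subspaces $T^n\cN_v$ are mutually orthogonal, so $\|T^n\|^2\leq\sup_vZ_n^v$. A path of length $n$ can be cut at $n+1$ vertices, whence
$$
\sum_{n\geq0}(n+1)Z_n^v=\sum_{w\in\cS^v}Z^w(z)\prod_{e\in w\setminus v}t_e\leq L^2 .
$$
Thus $\|T^n\|<1$ for large $n$, and $1-T$ is invertible. The same holds for $\tilde T$.

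Given $f\in\cN$, put $\theta=(1-\tilde T^*)^{-1}f$ and $\eta=(1-T)^{-1}B\theta$. Then $\eta=T\eta+B\theta$, so $P\eta=zP\theta$.
If $(v,w)$ is an edge of color $j$, then it is the only edge with upper end $w$, and therefore
$$
\eta_v\oplus\eta_w=\xi_j\otimes\eta_v+(g_j\otimes1)\theta_w .
$$
By Lemma 3.1, $\eta\in\cD$ and $\pi_j(h_j)\eta=\pi_j(Q_j-\tilde\ell_j^*)\theta$. Using (4.4) and $D=1$, we obtain
$(C(z)-A_0)\eta=(1-\tilde T^*)\theta=f$. So $C(z)-A_0$ is onto, and the right-hand side of (4.6) is its right inverse.
The same applies to the conjugate datum.

Let the $x_j$ be self-adjoint. Take $z=-i/y$ with $y$ so large that $dt_j\leq1/2$ for all $j$. Then $L\leq2$, so both $C(z)-A_0$ and $C(z)^*-A_0$ are onto.
For $\eta\in\Dom A_0^*$ choose $\eta'\in\cD$ with $(C(z)-A_0)\eta'=(C(z)-A_0^*)\eta$. Then $\eta-\eta'$ is orthogonal to the range of $C(z)^*-A_0$, so $\eta=\eta'$.
Hence $A_0$ is self-adjoint.

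Thus $A=A_0$ in all cases. For any constant datum with $L<\infty$, both $C(z)-A$ and its adjoint are onto, which gives (4.6).
\hfill$\blacksquare$\\

Operator models of the boolean and monotone convolutions of arbitrary measures were given earlier by Franz [7].

\section{Matricial R-transform}
\begin{Definition}
{\rm Let $b\in\cI$, and suppose that the equations $(b-A)\eta=\Omega$ and $(b-A)^*\tilde\eta=\Omega$ have solutions.
The {\it Cauchy transform} of $A$ at $b$ is then defined as
\begin{equation}\tag{5.1}
\cG_A(b)=\langle\eta,\Omega\rangle=\langle\Omega,\tilde\eta\rangle .
\end{equation}}
\end{Definition}

Both expressions are equal to $\langle(b-A)\eta,\tilde\eta\rangle$, so they do not depend on the choice of solutions.
If $b-A$ has a bounded inverse, then $\cG_A(b)=\varphi((b-A)^{-1})$, as in [15].
An equation for $\cG_A(b)$ is understood to include the assertion that it is defined.
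When we say that it holds for a subpattern, we mean that $\cN$, $A$, $D$ and the units are those of the subpattern, while the variables $x_j$ and the values of their R-transforms are unchanged.

The following is the main result of the paper.

\begin{Theorem}
Let $\cS$ be any pattern, let $z\neq0$, and let $R_j(z)$ be any values of the R-transforms of the variables $x_j$ at $z$.
\begin{enumerate}
\item If $Z(z)<\infty$, then
\begin{equation}\tag{5.2}
\cG_A\Big(\frac Dz+\sum_jR_j(z)1_j\Big)=z .
\end{equation}
More generally, $\cG_A(C(\bz))=z_0$ for every datum with $Z(\bz)<\infty$.
\item Let the $x_j$ be self-adjoint. Then $Z(z)<\infty$ if and only if $(5.2)$ holds for all subpatterns rooted at vertices of positive weight.
If $\cS$ is a tree, it is enough to test the branches at these vertices.
\end{enumerate}
\end{Theorem}
{\it Proof.}
Part (1) follows from Lemma 4.1, since we can take $\eta=z_0\rho$ and $\tilde\eta=\bar z_0\tilde\rho$ in (5.1).
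If $Z(z)<\infty$, then the corresponding sum is also finite for each subpattern rooted at a vertex of positive weight. This gives one implication in (2).

For the converse, keep for each nonempty vertex only one of the edges of which it is the upper end. We obtain a subpattern which is a tree, has the same
sum $Z(z)$, and whose branches are subpatterns of $\cS$. We may therefore assume that $\cS$ is a tree and that (5.2) holds for its branches at all vertices of positive weight, including $\emptyset$.
By Proposition 4.2, the sums associated with these branches are self-adjoint on the domains (4.1).

By (4.4) and (5.2), there is $\eta\in\cD$ with $H\eta=0$ and $\eta_\emptyset=\Omega$. Let $(v,w)$ be an edge of color $j$ whose upper end has positive weight. We claim that
\begin{equation}\tag{5.3}
\eta_w=\xi_j^\circ\otimes\eta_v .
\end{equation}
Let $H_*$ denote the operator $H$ for the conjugate datum. The adjoint equation in Definition 5.1 for the branch $\cS^w$ provides $\zeta\in\cD^w$
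with vacuum component $\Omega$ and $H_*^w\zeta=0$. The part of $\cN$ lying over this branch is $\cN^w\otimes\cN_w$, where $\cN_w=\cH_j^\circ\otimes\cN_v$,
and the operators attached to the edges of the branch act on the factor $\cN^w$. For $f\in\cH_j^\circ$ and $k\in\cN_v$ put
$$
\theta=\zeta\otimes(g_j^*f\otimes k).
$$
The only edge joining the branch to the rest of the tree is $(v,w)$, and the component of $\theta$ in $\cH_j\otimes\cN_v$ is $g_j^*f\otimes k$.
Hence $\theta\in\cD$, and (3.1) gives $H_*\theta=(Q_j-\ell_j^*)f\otimes k$. Consequently,
$$
0=\langle H\eta,\theta\rangle=\langle\eta,H_*\theta\rangle=\langle\eta_w-\xi_j^\circ\otimes\eta_v,\,f\otimes k\rangle ,
$$
which proves (5.3). By induction, $\eta_w=\rho_w$ for all vertices $w$ of positive weight. Since $\|\rho_w\|^2$ is the weight of $w$, we get $Z(z)\leq\|\eta\|^2<\infty$.
\hfill$\blacksquare$\\

The usual domain of an operator-valued Cauchy transform is the upper half-plane. There the condition of Theorem 5.1 is automatic.

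\begin{Theorem}
Let the $x_j$ be self-adjoint, and let $\bz$ be a datum such that $\im z_e<0$ for all $e$ and $\im C(\bz)\geq\kappa$ for some $\kappa>0$.
Then $Z(\bz)<\infty$, the operator $C(\bz)-A$ has a bounded inverse, and
$$
\varphi\big((C(\bz)-A)^{-1}\big)=z_0 .
$$
In particular, for arbitrary distributions $\mu_j$, formula $(5.2)$ holds with a bounded inverse in each cone $(3.3)$ with sufficiently small $\beta$.
\end{Theorem}
{\it Proof.}
The inverse exists because $\re C(\bz)-A$ is self-adjoint and $\im C(\bz)\geq\kappa$. Consider the finite subpattern induced on the vertices of cardinality at most $n$,
and mark the objects associated with it by the index $n$. The function $C_n(\bz)$ is obtained from $C(\bz)$ by omitting the terms $\lambda_e$ of the edges which leave the subpattern.
Since $\im\lambda_e\leq0$ by (3.2), we have $\im C_n(\bz)\geq\kappa$. Lemma 4.1 applies to every finite pattern and gives
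$$
\im\frac1{z_0}=\im\langle(C_n(\bz)-A_n)\rho_n,\rho_n\rangle\geq\kappa\|\rho_n\|^2=\kappa Z_n(\bz).
$$
Thus $Z(\bz)<\infty$, and we can apply Theorem 5.1. For a constant datum with $\im z<0$, (3.2) and $D\geq1$ give
$\im C(z)\geq(1-\sum_jt_j)\im(1/z)$. This implies the last statement, because the weights tend to zero in the cone.
\hfill$\blacksquare$\\

We next show that the operator $D$ cannot be omitted. For a pattern with one edge, equation (1.3) forces the coefficient of the unit to be the R-transform,
so no other scalar transform of the marginals would help either.

\begin{Proposition}
If $\cS$ is not a tree and the $x_j$ are Bernoulli variables, then $\cG_A(1/z+\cR_A(z))>z$ for all sufficiently small $z>0$.
\end{Proposition}
{\it Proof.}
Here $\cN=\ell^2(\cS)$ and $A$ is the adjacency operator. For small $z>0$, the function $b=1/z+\cR_A(z)$ is positive and the series
$$
\psi=(b-A)^{-1}\Omega=\sum_{n\geq0}b^{-1}(Ab^{-1})^n\Omega
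$$
converges. All coordinates of $\psi$ are positive, since $\cS$ is connected, and so are the coordinates $R(z)^{|v|}$ of $\rho\in\cN$.
As $C(z)=b+(D-1)/z$ is self-adjoint, (4.5) gives
$$
\cG_A(b)=z\langle\psi,(C(z)-A)\rho\rangle=z+\langle(D-1)\psi,\rho\rangle>z .
$$
\hfill$\blacksquare$

\begin{Remark}
{\rm For bounded variables and small $|z|$, Lemma 3.2 gives $Z(z)<\infty$, and $D\geq 1$ gives
$\cG_A(C(z))=\sum_n\varphi(C(z)^{-1}(AC(z)^{-1})^n)$. For arrays, the terms of this series are combinations of mixed moments of the variables and their units.
Such moments are determined by the marginal distributions [14, Propositions 2.2--2.3]. Hence Theorem 5.1 contains [15, Theorem 5.1] for abstract arrays
in a $C^*$-algebra, whether self-adjoint or not.}
\end{Remark}

\begin{Remark}
{\rm Formula (5.2) also holds for countably many bounded variables, in particular for infinite arrays, provided that $D$ is bounded, $\sum_j|R_j(z)|<\infty$, $Z(z)<\infty$,
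and the series $A=\sum_ja_j$ converges in the weak operator topology. Indeed, it suffices to sum the identities $a_j\rho=\pi_j(Q_j/z+R_j(z))\rho$ and their conjugates.}
\end{Remark}

\section{Domain of linearization}
Let us first make the condition $Z(z)<\infty$ explicit in the main examples. We put $p_j=t_j/(1+t_j)$. For self-adjoint variables and $\im z<0$, this number is given by (3.2).

\begin{Corollary}
Consider a square array whose diagonal weights $t_{i,i}$ are positive. Let $M$ be the matrix with zero diagonal and with off-diagonal entries
$$
M_{i,k}=t_{i,k}\quad{\rm or}\quad M_{i,k}=(1+t_{i,i})\,t_{i,k}
$$
in the strongly or weakly matricially free case, respectively. Then $Z(z)<\infty$ if and only if the spectral radius of $M$ is less than one, and in this case $C(z)-A$ has a bounded inverse.
\end{Corollary}
{\it Proof.}
Let $Y_k$ be the sum $Z^v(z)$ for a word $v$ with leftmost letter $(k,k)$. In the strong case the words above $v$ are sequences of off-diagonal letters with matching indices.
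In the weak case each off-diagonal letter $(i,l)$ may in addition be followed on the left by $(i,i)$. In both cases
$$
Y_k=\sum_{m\geq0}\sum_i(M^m)_{i,k},\qquad Z(z)=1+\sum_kt_{k,k}Y_k .
$$
So $Z(z)<\infty$ if and only if $\sum_mM^m$ converges. For a word with an off-diagonal leftmost letter $(i,l)$, the sum $Z^v(z)$ equals $Y_i$ or $(1+t_{i,i})Y_i$, respectively.
Hence Proposition 4.2 applies.
\hfill$\blacksquare$\\

For the $2\times2$ arrays of [15] the condition is $t_{1,2}t_{2,1}<1$, or $p_{1,2}+p_{2,1}<1$. For self-adjoint variables and $\im z<0$ it reads
\begin{equation}\tag{6.1}
\im\Big(\frac1z+R_{1,2}(z)+R_{2,1}(z)\Big)>0 .
\end{equation}
It does not involve the diagonal variables, and the argument of $\cG_A$ need not lie in the upper half-plane.

\begin{Corollary}
For the graph product over $\Gamma$, we have $Z(z)<\infty$ if and only if
\begin{equation}\tag{6.2}
I_{J'}(p):=\sum_{K\subset J'}(-1)^{|K|}\prod_{j\in K}p_j>0\qquad\text{for all }J'\subset J,
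\end{equation}
where $K$ runs over the cliques of $\Gamma$, including the empty one. For the tensor product there is no restriction.
\end{Corollary}
{\it Proof.}
Consider the monoid generated by $J$ in which adjacent letters commute. Each of its elements is obtained in exactly one way from an element of $W$ by replacing the letters
of a reduced word by their positive powers. Since $t_j=p_j+p_j^2+\ldots$, the sum $Z(z)$ is the generating series of this monoid evaluated at $p$.
By the Cartier--Foata formula [4], that series is the Taylor series of $1/I_J$. Its coefficients are nonnegative, so it converges at $p$ if and only if $I_J$ has no zeros in the closed polydisc of radii $p_j$.
The latter condition is equivalent to Shearer's condition (6.2) by [18, Theorem 2.10], applied to the complement of $\Gamma$; see also [19]. The pattern of the tensor product is finite.
\hfill$\blacksquare$\\

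The boundary of the set $\{Z<\infty\}$ can also be detected without passing to subpatterns, since the resolvent cannot be continued across it.

\begin{Proposition}
Let the $x_j$ be self-adjoint, and let the values $R_j(z)$ be analytic on a connected open set $U\subset\mathbb C\setminus\{0\}$ on which $C(z)-A$ has a bounded inverse.
If $Z(z)<\infty$ on a set with an accumulation point in $U$, then $Z(z)<\infty$ on all of $U$.
\end{Proposition}
{\it Proof.}
The function $\eta(z)=z^{-1}(C(z)-A)^{-1}\Omega$ is analytic on $U$, and so is each $\rho_v(z)$. By Lemma 4.1, $\eta(z)_v=\rho_v(z)$ wherever $Z(z)<\infty$.
By the identity theorem this holds on $U$, and thus $Z(z)=\|\eta(z)\|^2$ there.
\hfill$\blacksquare$\\

We can now replace `sufficiently small $|z|$' by the best possible bound. Let $N_n$ be the number of vertices of cardinality $n$, and let
$$
\gamma=\max\{1,\ \limsup_nN_n^{1/n}\},\qquad r_*=\frac{\sqrt\gamma}{(1+\gamma)\,r}.
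$$

\begin{Theorem}
If $\|x_j\|\leq r$ for all $j$, then $(5.2)$ holds with Voiculescu's R-transforms for $0<|z|<r_*$.
For every pattern this radius is optimal. Namely, let each $x_j$ be $r$ times a Bernoulli variable.
\begin{enumerate}
\item If $\gamma=1$, the R-transforms have a branch point at $-ir_*$.
\item If $\gamma>1$, the operator $C(z)-A$ is not invertible at $z=-ir_*$, and at each point $z=-i\tau$ with $r_*<\tau<1/(2r)$ formula $(5.2)$ fails for some subpattern.
\end{enumerate}
\end{Theorem}
{\it Proof.}
We may assume that $r=1$. The function $\sqrt t/(1+t)$ is increasing on $[0,1]$ and equals $r_*\leq1/2$ at $t=1/\gamma$. By Lemma 3.2, if $|z|<r_*$, then $t=\max_jt_j<1/\gamma$.
Hence $Z(z)\leq\sum_nN_nt^n<\infty$, and Theorem 5.1(1) applies.

Statement (1) follows from Example 3.1. Let $\gamma>1$. At the point (3.5) we have $Z(z)=\sum_nN_ns^{2n}$, which is finite for $|z|<r_*$ and infinite for $|z|>r_*$.
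Theorem 5.1(2) gives the second claim of (2). If $C(z)-A$ were invertible at $-ir_*$, it would be invertible in a small disc about this point, which contradicts Proposition 6.1.
\hfill$\blacksquare$

\begin{Example}
{\rm For a strongly matricially free $n\times n$ array, $n\geq2$, we have $\gamma=n-1$ and
$$
r_*=\frac{\sqrt{n-1}}{nr}.
$$
For $n=2$, this is the whole disc of Lemma 3.2. For $n\geq3$, formula (5.2) fails beyond this radius for the array itself. Indeed, for Bernoulli variables and $z$ given by (3.5),
$C(z)$ is the scalar $i(1-(n-1)s^2)/s$. If $s^2>1/(n-1)$, it lies in the lower half-plane, so $\im\cG_A(C(z))>0>\im z$.
In the weakly matricially free case, Corollary 6.1 shows that $\gamma$ is the positive root of $\gamma^2=(n-1)(\gamma+1)$.
For all arrays the inverse is bounded throughout the punctured disc, by Proposition 4.2, because there are only finitely many types of branches.}
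\end{Example}

One might hope that the inverse in Theorem 5.1(1) is always bounded, and that no subpatterns are needed in Theorem 5.1(2). Both statements are false.

\begin{Example}
{\rm Let $E=J=\{1,2,3,4\}$. Let the vertices be $\emptyset$, the singletons and the pairs $\{i,k\}$ with $i\leq2<k$, and take all possible edges.
This is the tensor product of two boolean products, and $\gamma=1$. For Bernoulli variables, the vector
$\psi=\delta_{\{1\}}+\delta_{\{2\}}-\delta_{\{3\}}-\delta_{\{4\}}$ satisfies $A\psi=0$. The singletons have degree three, so at the point (3.5) we have
$$
(C(z)-A)\psi=\Big(\frac1z+3R(z)\Big)\psi=i\Big(\frac1s-2s\Big)\psi .
$$
Thus $C(z)-A$ has a nonzero kernel at $z=-i\sqrt2/3$, which lies inside the disc of Theorem 6.1.}
\end{Example}

\begin{Example}
{\rm Take the graph product of three Bernoulli variables in which the first two are free and the third commutes with both. Then $Z(z)<\infty$ if and only if $t_1t_2<1$.
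At the point (3.5), the triples of values $(-is,-is,-i/s)$ and $(-is,-i/s,-is)$ give the same operator $C(z)$. For the first one $Z(z)<\infty$, so (5.2) holds for both,
although $Z(z)=\infty$ for the second one.}
\end{Example}

\section{Uniqueness}
Unlike the scalar R-transform, the function $\cR_A(z)$ is not a complete invariant of the distribution.

\begin{Example}
{\rm Take a strongly matricially free $2\times2$ array of centered semicircular variables with variances $\alpha_{i,k}$. Then $\cR_A(z)=z\sum_{i,k}\alpha_{i,k}1_{i,k}$ and
$$
\varphi(A^4)=\|A^2\Omega\|^2=(\alpha_{1,1}+\alpha_{2,2})^2+\alpha_{1,1}(\alpha_{1,1}+\alpha_{2,1})+\alpha_{2,2}(\alpha_{2,2}+\alpha_{1,2}).
$$
The units in each row add up to the identity, so the arrays of variances
$$
\begin{pmatrix}1&1\\3&2\end{pmatrix}\qquad{\rm and}\qquad\begin{pmatrix}2&2\\2&1\end{pmatrix}
$$
give the same transform $z(3+1_{2,1})$. The fourth moments are $19$ and $20$.}
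\end{Example}

For the rest of the paper, $\cS$ is a tree and the $x_j$ are self-adjoint. We take the nonempty vertices as new sites, the site of an edge being its upper end.
This changes neither $\cN$ nor $A$. Writing $z_\emptyset=z_0$, we can view the points of a datum as a function $\bz:v\mapsto z_v$ on $\cS$. Then
\begin{equation}\tag{7.1}
C(\bz)=\bz^{-1}+\cR_A(\bz),\qquad\cR_A(\bz)=\sum_{v\neq\emptyset}\lambda_v1_v ,
\end{equation}
where $1_v$ is the indicator of the two ends of the edge with site $v$. This is the {\it matricial R-transform with an operator argument}. On constant data it reduces to (1.2).

Let $b\in\cI$ satisfy $\im b\geq\kappa>0$. We use the same letter for its restrictions to branches. The operators $b-A^v$ have bounded inverses and $\im\cG_{A^v}(b)<0$, so we can define
\begin{equation}\tag{7.2}
\omega_v=\frac1{\cG_{A^v}(b)},\qquad
\mathbf G_A(b)(v)=\begin{cases}\cG_A(b)&{\rm if}\;\;v=\emptyset,\\ G_{c(v)}(\omega_v)&{\rm if}\;\;v\neq\emptyset,\end{cases}
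\end{equation}
where $G_j$ is the Cauchy transform of $\mu_j$. We regard $\mathbf G_A$ as an $\cI$-valued Cauchy transform.

\begin{Theorem}
For every $b\in\cI$ with $\im b\geq\kappa>0$ there is exactly one datum $\bz$ such that $\im z_v<0$ for all $v$ and
\begin{equation}\tag{7.3}
\bz^{-1}+\cR_A(\bz)=b .
\end{equation}
It is given by $z_v=\mathbf G_A(b)(v)$ and $\lambda_v=\omega_v-1/z_v$. In particular, taking scalar $b$, we see that the transform $(7.1)$ determines the distribution of $A$.
\end{Theorem}
{\it Proof.}
Let a datum satisfy (7.3) and let $v\neq\emptyset$. The restriction of $b$ to $\cS^v$ is the operator (4.2) for this branch, with $1/z_0$ replaced by $1/z_v+\lambda_v$.
By Theorem 5.2 we have $1/z_v+\lambda_v=\omega_v$, and then $z_v=G_{c(v)}(\omega_v)$ by Definition 3.1. The same theorem gives $z_\emptyset=\cG_A(b)$. This proves uniqueness.

To prove existence, put $\eta^v=\omega_v(b-A^v)^{-1}\Omega$. This vector has vacuum component $\Omega$, so
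$$
\im\omega_v=\im\langle(b-A^v)\eta^v,\eta^v\rangle\geq\kappa\|\eta^v\|^2\geq\kappa .
$$
Fix a constant datum with $dt_j\leq1/2$ for all $j$, and let $\rho^v$ be the vector of Lemma 4.1 for the branch $\cS^v$. Then $\|\rho^v\|^2\leq2$, and (4.5) gives
$\|(b^*-A^v)\rho^v\|\leq L$ with $L$ independent of $v$. Since $\omega_v=\langle\eta^v,(b^*-A^v)\rho^v\rangle$, we get
$|\omega_v|^2\leq L^2\|\eta^v\|^2\leq L^2|\omega_v|/\kappa$. Thus all $\omega_v$ lie in a compact subset of the upper half-plane, and the numbers $z_v,\lambda_v$ in the statement form a datum with $\im z_v<0$.

Let $\xi_w$ be the vectors associated with this datum. Fix $v$ and consider
$$
\eta=\Omega+\sum_w\eta^w\otimes\xi_w^\circ\in\cN^v ,
$$
where $w$ runs over the upper neighbors of $v$. The component of $\eta$ on the edge $(v,w)$ is $\xi_w$, so $\eta\in\cD^v$. By (3.1), $x_w\xi_w=\lambda_w\Omega+\omega_w\xi_w^\circ$, and therefore
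$$
(b-A^v)\eta=b(v)\Omega+\sum_w(\omega_w\xi_w^\circ-x_w\xi_w)=\Big(b(v)-\sum_w\lambda_w\Big)\Omega .
$$
Applying the inverse and taking the vacuum component, we obtain
\begin{equation}\tag{7.4}
\omega_v=b(v)-\sum_w\lambda_w .
\end{equation}
This is equation (7.3) at the vertex $v$.
\hfill$\blacksquare$\\

For scalar $b$, the relations (7.4) are the fixed point equations of [6, 10]. Theorem 7.1 identifies their solution as the inverse of the matricial R-transform.
It also gives a uniqueness statement in which, unlike in [15, Theorem 6.2], the competing transform is not assumed to be a combination of the internal units.

\begin{Corollary}
Let $\im z<0$, and let $b\in\cI$ satisfy $\inf_v\im b(v)>\frac12\im(1/z)$. If $\mathbf G_A(b)$ is the constant function $z$, then
$$
b=\frac1z+\sum_jR_j(z)1_j ,
$$
where, for each color which occurs in $\cS$, $R_j(z)$ is the only value of weight less than one. Conversely, for $z$ in a cone $(3.3)$ with sufficiently small $\beta$, this element satisfies both assumptions.
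\end{Corollary}
{\it Proof.}
By Theorem 7.1, $b=C(\bz)$ for a datum with $z_v=z$ for all $v$. By (7.4) and (3.2), we have $\im\omega_v\geq\im b(v)>\frac12\im(1/z)$.
Since $\lambda_v=\omega_v-1/z$, (3.2) shows that $\lambda_v$ has weight less than one. By Lemma 3.1 it depends only on the color of $v$.
Conversely, $\im C(z)\geq(1-\sum_jt_j)\im(1/z)$ and the weights tend to zero in the cone, so the first assumption holds for small $\beta$. The second one then follows from Theorem 7.1.
\hfill$\blacksquare$

\end{document}
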